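\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{para}\textbf{\thepara.}\ }
\newtheorem*{Theorem}{Theorem}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\HH}{H\!H}
\newcommand{\ot}{\otimes}
\newcommand{\w}{\omega}

\title{A short computation of the Hochschild cohomology ring\\
of the invariants of a Weyl algebra under a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a finite group $G$ of linear symplectic transformations act on the
Weyl algebra $A_n$. A theorem of Su\'arez-\'Alvarez identifies the graded
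algebra $\HH^\bullet(A_n^G)$ with the associated graded of the center of
the group algebra, filtered by the codimension of fixed spaces. We give a
short proof which assumes only textbook algebra. The cohomology groups are
found by a triangular change of basis, and the products by factoring one
linear map. The proof includes the normalization of the generators that is
missing from the original argument.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\para Throughout, $k$ is an arbitrary algebraically closed field of
characteristic zero, and tensor products are taken over $k$.

\para Let $(V,\w)$ be a symplectic vector space of dimension $2n$. The Weyl
algebra $A_n$ is generated by $V$, with relations $[v,w]=\w(v,w)$ for
$v,w\in V$; the usual generators $p_i$, $q_i$ form a symplectic basis of
$V$. The group $\Sp(V)=\Sp_{2n}(k)$ acts on $A_n$ by automorphisms which
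preserve $V$.

\para Sridharan \cite{Sr} shows that $\HH^\bullet(A_n)=k$. For a finite
group $G\subset\Sp(V)$, Alev and Lambre \cite{AL} compute $\HH_0(A_n^G)$
when $n=1$, and Alev, Farinati, Lambre and Solotar \cite{AFLS} find the
dimensions of all the groups $\HH^p(A_n^G)$ for every $n$. Pinczon
\cite{P} gives another proof of this last result.

\para The product is determined by Su\'arez-\'Alvarez \cite{SA}. The last
step of his argument asserts that the symplectic volume forms of the spaces
$(1-g)V$ multiply with structure constants $0$ and $1$. This is not so in
general; see \ref{ex:refl}. Negron and Schedler \cite{NS} point out this
error in the literature and, in an appendix written with Etingof, show that
the forms must be rescaled by the square root of the determinant of $1-g$
on $(1-g)V$. A complete proof of the following theorem is thus obtained by
combining \cite{AFLS} or \cite{P} with \cite{SA} and \cite{NS}. Our purpose
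is to prove it directly, using none of these results.

\begin{Theorem}
Let $G\subset\Sp(V)$ be a finite group. Put $d(g)=2n-\dim V^g$, and let
$F_p\,kG$ be the span of $\{g\in G:d(g)\le p\}$. These subspaces form an
algebra filtration of $kG$, and hence induce one on its center $ZG$. As
graded algebras,
\[
  \HH^\bullet(A_n^G)\cong\gr ZG .
\]
\end{Theorem}

\para As in \cite{AFLS,SA}, we pass to the crossed product $A_n\rtimes G$
and represent classes by volume forms in a Koszul complex. The proof is
shortened in three places.

First, we let the Koszul cochains act on a resolution of the crossed product
itself, so that their product is visibly the Yoneda product. This removes
the spectral sequence, the question of its multiplicativity, the bar
resolution and the diagonal map. The action is an equivariant form of the
one used by Negron \cite{N} for Koszul algebras.

Second, we use the commuting operators $\ad v$ themselves to build a basis
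of the twisted bimodule $A_ng$. In this basis they are variables and partial
derivatives, and the cohomology can be read off together with its generator.
This replaces the results of \cite{AL,AFLS}, the reduction to $n=1$, and the
separate proofs in \cite{SA} that the volume form is a cocycle and is not a
coboundary. Pinczon \cite{P} reaches the same normal form by means of the
Moyal product and the exponential of a second order operator; we need
neither.

Third, the normalization comes from taking determinants in the one-line
identity \eqref{eq:factor}. The normalizing factor, and the resulting
formula \eqref{eq:mult}, are due to Etingof, Negron and Schedler. We know
their appendix only from the account in the introduction of \cite{NS}, so
our derivation may overlap with theirs, and we claim no priority for it. The
splitting of $g^{-1}-h$ behind \eqref{eq:factor} is used to compare fixed
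spaces in \cite[Lemma~1.2]{K}, and is close to Wall's method for factoring
isometries \cite{W}.

\para\label{facts} Apart from linear algebra, including the K\"unneth formula
for complexes of vector spaces, we use four standard facts. We write
$B^e=B\ot B^{\mathrm{op}}$.
\begin{enumerate}
\item[(a)] (Poincar\'e--Birkhoff--Witt.) For the filtration of $A_n$ by
degree in $V$, the associated graded algebra is the symmetric algebra
$S(V)$. Hence a family of elements of $A_n$ whose leading terms form a
basis of $S(V)$ is a basis of $A_n$.
\item[(b)] (Morita; see \cite[\S18]{L}.) If $e$ is an idempotent of an
algebra $E$ and $EeE=E$, then $M\mapsto eM$ is an equivalence from
$E$-modules to $eEe$-modules.
\item[(c)] For an algebra $B$, the algebra $\HH^\bullet(B)$ is
$\Ext^\bullet_{B^e}(B,B)$ with the Yoneda product. If $\mu:P\to B$ is a
projective bimodule resolution, this is the cohomology of the differential
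graded algebra $\End_{B^e}(P)$, and composition with $\mu$ is a
quasi-isomorphism $\End_{B^e}(P)\to\Hom_{B^e}(P,B)$.
\item[(d)] (Artin--Schreier \cite{AS}.) There is a real closed field
$R\subset k$ with $k=R(\sqrt{-1})$.
\end{enumerate}
We fix such an $R$; for the complex numbers one takes $R=\mathbb R$.
Positivity, absolute values, positive square roots and Hermitian inner
products refer to it. Self-adjoint operators are diagonalizable, by the
usual induction on the orthogonal complement of an eigenvector.

\para Section~\ref{sect:mult} expresses $\HH^\bullet(A_n^G)$ in terms of an
explicit differential graded algebra. Section~\ref{sect:comp} computes its
cohomology and proves the theorem. Section~\ref{sect:ex} illustrates the
normalization.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The product on $\HH^\bullet(A_n^G)$}\label{sect:mult}

\para\label{ad} Write $A=A_n$ and $B=A\rtimes G=\bigoplus_{g\in G}Ag$, where
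$ga=g(a)g$. The derivations $\ad v=[v,-]$ of $B$, for $v\in V$, commute with
each other, because the brackets $[v,w]$ are scalars. They preserve each
$Ag$, since
\begin{equation}\label{eq:ad}
  [v,ag]=\bigl(va-a\,g(v)\bigr)\,g .
\end{equation}
This formula also shows that, \emph{if $g(v)\neq v$, then $\ad v$ acts on
$Ag$ by multiplying the leading term of the coefficient by $v-g(v)$.} In
particular it is then injective on $Ag$.

\para\label{morita} We recall the classical argument that $B$ is simple,
cf.~\cite{M}. In a non-zero ideal, choose $x=\sum a_gg\neq0$ with as few
non-zero coefficients as possible. Multiplying by an element of $G$, we may
assume that $a_1\neq0$. If $(v_i)$ and $(u_j)$ are bases of $V$ with
$[v_i,u_j]=\delta_{ij}$, then $\ad v_i$ acts on ordered monomials in the
$u_j$ as $\partial/\partial u_i$. Applying these operators to $x$ and
rescaling, we may therefore assume that $a_1=1$. Now, for every $v\in V$,
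the element $[v,x]$ of the ideal has fewer non-zero coefficients than $x$,
so it vanishes. By \ref{ad}, $a_g=0$ for all $g\neq1$. Thus $x=1$.

It follows that $BeB=B$ for the idempotent $e=|G|^{-1}\sum_g g$. By
\ref{facts}(b), applied to $e\ot e\in B^e$, the functor $M\mapsto eMe$ is an
equivalence from $B$-bimodules to bimodules over $eBe=A^Ge\cong A^G$. It
sends $B$ to $eBe$, and so it gives an isomorphism of graded algebras
$\HH^\bullet(A^G)\cong\HH^\bullet(B)$.

\para\label{res} Let $v_1,\dots,v_{2n}$ be a basis of $V$, and let
$\xi_1,\dots,\xi_{2n}$ be the dual basis of $V^*$. The exterior algebra
$\Lambda V$ is a left $\Lambda V^*$-module by contraction, and we write
$\iota_\alpha$ for the action of $\alpha$. Put
\[
  P=A\ot\Lambda V\ot B,\qquad
  \partial(a\ot w\ot b)=\sum_i\bigl(a\ot\iota_{\xi_i}w\ot v_ib
      -av_i\ot\iota_{\xi_i}w\ot b\bigr),
\]
graded by the degree in $\Lambda V$, and let $\mu:P_0=A\ot B\to B$ be the
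multiplication. We make $P$ a $B$-bimodule by letting $A$ multiply the first
factor on the left, letting $B$ multiply the last factor on the right, and
setting $g(a\ot w\ot b)=g(a)\ot g(w)\ot gb$. The tensor $\sum\xi_i\ot v_i$
does not depend on the basis, so $\partial$, like $\mu$, is a bimodule map.

For a $B$-bimodule $M$, restriction to $1\ot\Lambda^pV\ot1$ gives
\begin{equation}\label{eq:hom}
  \Hom_{B^e}(P_p,M)=\Hom_k(\Lambda^pV,M)^G,
\end{equation}
where $G$ acts on $M$ by conjugation. The right side is exact in $M$, so
$P_p$ is projective.

The operators $E_i(a\ot b)=a\ot v_ib-av_i\ot b$ on $A\ot B$ satisfy
$\mu E_i=0$ and $[E_i,E_j]=\w(v_i,v_j)+\w(v_j,v_i)=0$. In multi-index
notation, consider the map
\[
  k[t_1,\dots,t_{2n}]\ot B\to A\ot B,\qquad t^r\ot b\mapsto E^r(1\ot b).
\]
It is bijective by \ref{facts}(a), because $E^r(1\ot b)$ equals
$\pm v^r\ot b$ plus terms of lower degree in the first factor. It turns
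$E_i$ into multiplication by $t_i$. Hence $P$ is the tensor product of $B$
and the $2n$ two-term complexes $k[t_i]v_i\xrightarrow{\,t_i\,}k[t_i]$, and
its homology is $1\ot B$, in degree zero. We conclude that $\mu:P\to B$ is a
projective bimodule resolution.

\para\label{dga} Let $C=\Lambda V^*\ot B$ be the ordinary tensor product of
algebras, graded by the first factor, with the action
$g(\alpha\ot b)=g(\alpha)\ot gbg^{-1}$ of $G$. The graded commutator with
the invariant element $\theta=\sum\xi_i\ot v_i$ is the derivation
\[
  \delta(\alpha\ot b)=\sum_i\xi_i\alpha\ot[v_i,b],
\]
and $\delta^2=0$ because the $\ad v_i$ commute. The algebra $C$ acts on $P$
by
\[
  L(\alpha\ot b)(a\ot w\ot b')=a\ot\iota_\alpha w\ot bb' .
\]
Each $L(c)$ is left $A$-linear and right $B$-linear, and
$gL(c)g^{-1}=L(g(c))$. So $L$ restricts to a morphism of algebras
$C^G\to\End_{B^e}(P)$.

In the formula for $\partial$, the first term is $L(\theta)$. The second
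term commutes, in the graded sense, with every $L(c)$. Therefore
$[\partial,L(c)]=L(\delta c)$, that is, $L$ is a chain map. By
\eqref{eq:hom}, its composite with the quasi-isomorphism
$\End_{B^e}(P)\to\Hom_{B^e}(P,B)$ is the bijection
$(\Lambda V^*\ot B)^G\to\Hom_k(\Lambda V,B)^G$ given by contraction. So $L$
is a quasi-isomorphism. Using \ref{morita} and the exactness of taking
invariants, we obtain isomorphisms of graded algebras
\begin{equation}\label{eq:model}
  \HH^\bullet(A^G)\cong H^\bullet(C^G)=H^\bullet(C)^G .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Explicit cocycles and their products}\label{sect:comp}

\para\label{proj} Choose, by averaging, a $G$-invariant Hermitian inner
product on $V$. For $g\in G$ of order $N$, put $V_g=(1-g)V$. Then
$V=V_g\oplus V^g$, and the projection onto $V_g$ is
\[
  \pi_g=1-\tfrac1N(1+g+\dots+g^{N-1}).
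\]
The adjoint of $g$ is $g^{-1}$, both for $\w$ and for the inner product, so
$\pi_g$ is self-adjoint for both. In particular $V_g$ and $V^g$ are
orthogonal for both forms, $\w$ is non-degenerate on each of them, and
$d(g)=\dim V_g$ is even.

From $1-gh=(1-g)h+(1-h)$ we get $V_{gh}\subset V_g+V_h$. Hence
$d(gh)\le d(g)+d(h)$, and in case of equality $V_{gh}=V_g\oplus V_h$. This
shows that $F_\bullet\,kG$ is an algebra filtration. The algebra $\gr kG$
has a basis of symbols $\bar g$, of degree $d(g)$, with
$\bar g\,\bar h=\overline{gh}$ if $d(gh)=d(g)+d(h)$ and $\bar g\,\bar h=0$
otherwise.

\para\label{line} The complex $C$ is the direct sum of the subcomplexes
$C_g=\Lambda V^*\ot Ag$, and $C_gC_h\subset C_{gh}$. Fix $g$, put $d=d(g)$,
and choose the basis of $V$ so that $v_1,\dots,v_d$ span $V_g$ and
$v_{d+1},\dots,v_{2n}$ span $V^g$. Let $u_{d+1},\dots,u_{2n}$ be the basis
of $V^g$ with $[v_i,u_j]=\delta_{ij}$. Define a linear map
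\[
  k[t_1,\dots,t_{2n}]\to Ag,\qquad
  t^r\mapsto(\ad v_1)^{r_1}\cdots(\ad v_d)^{r_d}
     \bigl(u_{d+1}^{r_{d+1}}\cdots u_{2n}^{r_{2n}}\,g\bigr).
\]
By \ref{ad}, the leading terms of these elements are the monomials in
\[
  (1-g)v_1,\ \dots,\ (1-g)v_d,\ u_{d+1},\ \dots,\ u_{2n}.
\]
These vectors form a basis of $V$, so the map is bijective.

Since the operators $\ad v_i$ commute, this bijection turns $\ad v_i$ into
multiplication by $t_i$ for $i\le d$. For $i>d$ it turns $\ad v_i$ into
$\partial/\partial t_i$, because this derivation kills $g$ and sends $u_j$
to $\delta_{ij}$. Thus
\[
  C_g\cong
  \bigotimes_{i\le d}\Bigl(k[t_i]\xrightarrow{\ t_i\ }k[t_i]\,\xi_i\Bigr)
  \ot
  \bigotimes_{i>d}\Bigl(k[t_i]\xrightarrow{\partial/\partial t_i}
       k[t_i]\,\xi_i\Bigr).
\]
The cohomology of a factor of the first kind is $k\xi_i$, and that of a
factor of the second kind is $k1$. We conclude that \emph{$H^\bullet(C_g)$
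is one-dimensional, lies in degree $d(g)$, and is spanned by the class of
the cocycle $\xi_1\cdots\xi_d\ot g$.}

\para\label{gen} We now normalize this cocycle. Define
$\w_g\in\Lambda^2V^*$ by $\w_g(x,y)=\w(\pi_gx,\pi_gy)=\w(\pi_gx,y)$, and put
\[
  \nu_g=\frac{\w_g^{\,d(g)/2}}{(d(g)/2)!},\qquad
  \Delta(g)=\bigl|\det\bigl((1-g)|_{V_g}\bigr)\bigr|>0,\qquad
  c_g=\sqrt{\Delta(g)}\;\nu_g\ot g .
\]
In particular $c_1=1$. The form $\nu_g$ is the pull-back by $\pi_g$ of a
volume form on $V_g$, so it is a non-zero multiple of $\xi_1\cdots\xi_d$.
By \ref{line}, the classes $[c_g]$ form a basis of $H^\bullet(C)$. The
definitions are compatible with conjugation, so $h(c_g)=c_{hgh^{-1}}$.

\para\label{factor} Suppose that $d(gh)=d(g)+d(h)=2m$, and write
$U=V_{gh}=V_g\oplus V_h$. This space is stable under $g$, as it contains
$V_g$. Let $S$ be the restriction of $\pi_g+\pi_h$ to $U$. Let $T$ be the
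endomorphism of $U$ equal to $g^{-1}-1$ on $V_g$ and to $1-h$ on $V_h$.
Since $(g^{-1}-1)\pi_g=g^{-1}-1$ and $(1-h)\pi_h=1-h$, we have on $U$
\begin{equation}\label{eq:factor}
  TS=(g^{-1}-1)+(1-h)=g^{-1}(1-gh).
\end{equation}
The determinant of $g$ on any stable subspace is a root of unity. Taking
absolute values of determinants, we find
\begin{equation}\label{eq:det}
  \Delta(g)\,\Delta(h)\,|\det S|=\Delta(gh).
\end{equation}

\para\label{pf} We keep these hypotheses. The operator $S$ is a sum of two
orthogonal projections, so it is diagonalizable with non-negative
eigenvalues. It is also self-adjoint for $\w$, so its eigenspaces are
$\w$-orthogonal, and hence symplectic. Choosing a symplectic basis in each
of them, we get coordinates $x_1,y_1,\dots,x_m,y_m$ on $U$ and numbers
$s_j\ge0$ such that
\[
  \w_{gh}=\sum_j x_j\wedge y_j,\qquad
  \w_g+\w_h=\sum_j s_j\,x_j\wedge y_j,\qquad
  \det S=(s_1\cdots s_m)^2 .
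\]
The first two equalities hold on all of $V$ once the coordinates are
extended by zero on $U^\perp$, because $\pi_g$, $\pi_h$ and $\pi_{gh}$ vanish
there.

Now $\w_g^{\,p}=0$ for $2p>d(g)$, and likewise for $h$. So only one term
survives in the binomial expansion of $(\w_g+\w_h)^m$, and
\begin{equation}\label{eq:vol}
  \nu_g\nu_h=\frac{(\w_g+\w_h)^m}{m!}
  =s_1\cdots s_m\,\nu_{gh}=\sqrt{\det S}\;\nu_{gh}.
\end{equation}
Together with \eqref{eq:det}, this gives
\begin{equation}\label{eq:mult}
  c_g\,c_h=c_{gh}\qquad\text{whenever }d(gh)=d(g)+d(h).
\end{equation}

\para If instead $d(gh)<d(g)+d(h)$, then $[c_g][c_h]$ lies in
$H^{d(g)+d(h)}(C_{gh})$, which is zero by \ref{line}. In view of
\ref{proj}, \ref{gen} and \eqref{eq:mult}, the map
\[
  \gr kG\to H^\bullet(C),\qquad \bar g\mapsto[c_g],
\]
is a $G$-equivariant isomorphism of graded algebras. Since $d$ is constant
on conjugacy classes, the symbols of the class sums form a basis both of
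$(\gr kG)^G$ and of the subalgebra $\gr ZG\subset\gr kG$. Taking invariants
and using \eqref{eq:model}, we obtain
\[
  \gr ZG=(\gr kG)^G\cong H^\bullet(C)^G\cong\HH^\bullet(A_n^G),
\]
and the proof of the theorem is complete. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two examples}\label{sect:ex}

\para\label{ex:refl} Take $k=\mathbb C$, and let a finite group of
orthogonal transformations of $\mathbb R^n$ act diagonally on
$V=\mathbb C^n\oplus\mathbb C^n$. Let $g$ and $h$ be reflections in distinct
hyperplanes meeting at an angle $\varphi$. The eigenvalues of $S$ are
$1\pm\cos\varphi$, each taken twice, so \eqref{eq:vol} reads
$\nu_g\nu_h=\sin^2\!\varphi\;\nu_{gh}$. For two adjacent transpositions the
constant is $3/4$, or $3/8$ if the factorials are left out of the definition
of $\nu_g$. The unscaled forms therefore do not multiply like the symbols
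$\bar g$. On the other hand $\sqrt{\Delta(g)}=\sqrt{\Delta(h)}=2$ and
$\sqrt{\Delta(gh)}=4\sin^2\!\varphi$, in agreement with \eqref{eq:mult}.

\para Let the symmetric group $S_n$ act in this way by permuting
coordinates. If $g$ has cycles of lengths $l_1,\dots,l_r$, then
$d(g)=2(n-r)$. The product of $1-\zeta$ over the $l$-th roots of unity
$\zeta\neq1$ equals $l$, so
\[
  c_g=l_1\cdots l_r\;\nu_g\ot g .
\]
For $n=3$, let $z$ be the sum of the $[c_g]$ over the three transpositions.
Then $z^2=3\bigl([c_{(123)}]+[c_{(132)}]\bigr)$, and
$\HH^\bullet(A_3^{S_3})=\mathbb C[z]/(z^3)$ with $z$ of degree $2$.

\end{document}
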